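\documentclass[11pt,reqno]{article}
\usepackage[british]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\ZE}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\we}{\wedge}
\newcommand{\oW}{\overline{W}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}

\begin{document}

\title{Holonomy at infinity of asymptotically cylindrical\\ $\Spin(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

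\begin{abstract}
We determine which groups of positive dimension occur as the holonomy of the
cross-section of an asymptotically cylindrical 8-manifold with holonomy
$\Spin(7)$. There are exactly six: $G_2$, $\ZE_2\ltimes SU(3)$ and four
extensions of dihedral groups by $SU(2)$. To our knowledge, only the second
had been constructed before. We also give an example with flat cross-section,
so every restricted holonomy group of a compact $G_2$-manifold occurs at
infinity. The examples come from a resolution theorem for asymptotically
cylindrical $\Spin(7)$-orbifolds with singularities of codimension four.
\end{abstract}

The two exceptional groups in Berger's list meet on manifolds with cylindrical
ends. If an asymptotically cylindrical 8-manifold has holonomy $\Spin(7)$,
then its cross-section is a compact 7-manifold with $b^1=0$ and holonomy
contained in~$G_2$. We call the holonomy group of the cross-section the
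{\em holonomy at infinity}, and ask which groups arise in this way.

The first asymptotically cylindrical manifolds with holonomy $\Spin(7)$ were
constructed by Kovalev~\cite{Ko}, by adapting a method of Joyce
\cite[Chap.~15]{Jo}. Doi and Yotsutani \cite{DY} later used the underlying
orbifolds in a gluing construction of compact manifolds. In all these examples
the holonomy at infinity is $\ZE_2\ltimes SU(3)$. Examples with holonomy $G_2$
at infinity were announced in~\cite{Ko} for a sequel, but we know of no
published construction. One dimension lower, asymptotically cylindrical
manifolds with holonomy $G_2$ and cross-sections of several types were found by
Kovalev and Nordstr\"om~\cite{KN}.

In this paper we answer the question for all groups of positive dimension
(Theorem~\ref{main}). Such a group occurs at infinity if and only if it is the
holonomy group of some compact $G_2$-manifold with $b^1=0$. These groups are
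$G_2$, $\ZE_2\ltimes SU(3)$, and the extensions by $SU(2)$ of the dihedral
groups of orders 4, 6, 8 and~12. We also show that the cross-section can be
flat.

The analytic tool is a theorem which resolves an orbifold along a 4-manifold
$L$ of singularities $\RE^4/\{\pm1\}$, given a nowhere-vanishing harmonic
self-dual 2-form on~$L$. This construction is due to Joyce and
Karigiannis~\cite{JK} for compact $G_2$-orbifolds. Majewski~\cite{Ma} developed
it for compact $\Spin(7)$-orbifolds, with more general singularities and under
a cohomological hypothesis. We need the asymptotically cylindrical case. The
existence theorem of \cite[Theorem~4.1]{Ko} does not apply, since it requires
an error of order $s^{13/3}$ in $L^2$ at gluing scale~$s$, and ours is of
order~$s^3$. We keep Joyce's equation for an anti-self-dual 4-form, but solve it
in a Morrey norm, using Campanato's method of freezing coefficients
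(see~\cite{Gi}). The approximate solution then needs no further correction.

For holonomy $G_2$ at infinity we resolve the quotient of a cylinder by an
involution. For the other groups we use fibre products in the manner of
Schoen~\cite{Sc}. They are Calabi--Yau 4-orbifolds whose real locus is a
surface inside the singular set. One resolution turns this surface into a
bundle of small 2-spheres, which carries the harmonic form needed for a second
resolution. Resolving with respect to a different complex structure is an idea
of Joyce~\cite{Jo}. Chiu, Platt and Spicer~\cite{CPS} have used a different
collapsing limit to find nowhere-vanishing harmonic 1-forms on real loci of
Calabi--Yau 3-folds.

Background material is collected in \S\ref{background}. In \S\ref{holonomy} we
state the main theorem and show that no other groups are possible. The
resolution theorem is proved in \S\ref{exist}. In \S\ref{orbifolds} we describe
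two classes of orbifolds to which it applies, and \S\ref{examples} contains the
examples.

We do not determine which {\em finite} groups occur at infinity. Our flat
example has dihedral holonomy of order~8, and we leave open whether the
holonomy group of every compact flat $G_2$-manifold with $b^1=0$ occurs.

\section{$\Spin(7)$-structures and cylindrical ends}
\label{background}

We refer to \cite{HL,Jo,Ko} for the facts recalled in this section.

Write $\RE^8=\CX^2\oplus\CX^2$ with coordinates $(y,z)$. Let $e$ and $\omega$
be the K\"ahler forms of the two summands and put
$\Xi=dy_1\we dy_2\we dz_1\we dz_2$. The group $\Spin(7)$ is the stabilizer of
the Cayley form
\begin{equation}\label{cayley}
\tfrac12(e+\omega)^2+\Re\Xi .
\end{equation}
A 4-form $\Phi$ on an oriented 8-manifold or orbifold is {\em admissible} if it
is pointwise equivalent to~\eqref{cayley}. It then defines a metric $g(\Phi)$,
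whose holonomy is contained in $\Spin(7)$ if $d\Phi=0$. In that case we call
$\Phi$ {\em torsion-free}.

There is a smooth equivariant retraction $\Theta$ onto the admissible forms
from a neighbourhood of them. If $\Phi$ is admissible and $\eta$ is small and
anti-self-dual for $g(\Phi)$, then
\begin{equation}\label{Q}
\Theta(\Phi+\eta)=\Phi+\eta+Q(\eta),
\end{equation}
where $Q$ is a smooth pointwise map vanishing to second order at $0$
\cite[\S10.5]{Jo}.

\begin{lemma}\label{T}
On any oriented Riemannian 8-manifold, complete or not, there is a canonical
linear map $T$ from $L^2$ 4-forms to anti-self-dual $L^2$ 4-forms, of norm at
most~2, such that $T\xi-\xi$ is closed for every~$\xi$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto the $L^2$ closure of
$d^*\Omega^5_c$. Then $\xi-P\xi$ is closed, and so is $*P\xi$. Put
$T\xi=P\xi-*P\xi$.
\end{proof}

Every involution in $\Spin(7)$ other than $-1$ is conjugate to
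$(y,z)\mapsto(y,-z)$. The stabilizer in $\Spin(7)$ of the $y$-plane acts
transitively on the self-dual 2-forms of length $|e|$ on this plane, and the
subgroup fixing $e$ is $S(U(2)\times U(2))$. We say that the singular set $L$
of a $\Spin(7)$-orbifold is {\em of type~$A_1$} if it is compact and every
non-trivial isotropy group is generated by such an involution. Then $L$ is a
totally geodesic 4-manifold, oriented by~$\Phi|_L$. Fundamental groups of
orbifolds will always be those of the underlying spaces.

A torsion-free $\Phi$ is {\em asymptotically cylindrical} if the complement of
a compact set is identified with $\RE_+\times Y$, for a closed $G_2$-manifold
$(Y,\phi)$, so that $\Phi-(dt\we\phi+*\phi)$ decays exponentially in~$t$ with
all derivatives. We call $(Y,\phi)$ the {\em cross-section}.

\begin{thrm}[{\cite[Theorem~4.1.19]{No}, \cite[Theorem~3.2]{Ko}}]\label{crit}
A simply-connected asymptotically cylindrical $\Spin(7)$-manifold has holonomy
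$\Spin(7)$ if and only if its cross-section $Y$ is connected and $b^1(Y)=0$.
\end{thrm}

We shall also use two topological results. First, the quotient of a
simply-connected space by a discontinuous group of isometries is
simply-connected if the group is generated by elements with fixed
points~\cite{Ar}. Second, suppose that $X\to B$ is a morphism of smooth
connected varieties with connected general fibre $F$, and that every fibre has
a smooth reduced point. Then by \cite[Lemma~1.5]{Nr} the sequence
\begin{equation}\label{nori}
\pi_1(F)\to\pi_1(X)\to\pi_1(B)\to1
\end{equation}
is exact.

\section{Holonomy of the cross-section}
\label{holonomy}

The stabilizer in $G_2$ of an associative 3-plane is $SO(4)$. Its action on the
plane is a surjection $SO(4)\to SO(3)$ with kernel $SU(2)$. Let
$\DD_n\subset SO(3)$ be the dihedral group of order $2n$ and let
$H_n\subset G_2$ be its preimage.

\begin{thrm}\label{main}
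For a closed subgroup $H\subset G_2$ of positive dimension the following are
equivalent.
\begin{enumerate}
\itemsep0em
\item[(a)] $H$ is the holonomy at infinity of an asymptotically cylindrical
manifold with holonomy $\Spin(7)$.
\item[(b)] $H$ is the holonomy group of a compact connected $G_2$-manifold $Y$
with $b^1(Y)=0$.
\item[(c)] $H$ is conjugate to one of
$$
G_2,\quad \ZE_2\ltimes SU(3),\quad H_2,\quad H_3,\quad H_4,\quad H_6 .
$$
\end{enumerate}
The 8-manifold in (a) can be taken simply-connected. There is also a
simply-connected asymptotically cylindrical manifold with holonomy $\Spin(7)$
and flat cross-section.
\end{thrm}

The group $\ZE_2\ltimes SU(3)$ is realized in \cite[Theorem~5.9 and \S6]{Ko}.
The other five groups and the flat cross-section are realized in
\S\ref{examples}. Here we prove the remaining implications.

\begin{proof}[Proof that (a) implies (b)]
A Ricci-flat asymptotically cylindrical manifold is finitely covered by the
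product of a flat torus and a simply-connected manifold
\cite[Theorem~A]{HHN}. If the holonomy is $\Spin(7)$ there is no torus factor.
So the universal cover is a finite cover, and Theorem~\ref{crit} applies to it.
Its cross-section covers~$Y$, so $Y$ is connected and $b^1(Y)=0$.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
By Bochner's theorem $H$ fixes no non-zero vector. Its identity component $H^0$
is $SU(2)$, $SU(3)$ or $G_2$ \cite[\S10.2]{Jo}, and $H$ preserves the subspace
fixed by~$H^0$. If $H^0=SU(3)$ this subspace is a line, and $H$ must be its
full stabilizer $\ZE_2\ltimes SU(3)$.

Let $H^0=SU(2)$. Then $H$ is the preimage in $SO(4)$ of a subgroup
$F\subset SO(3)$. By the splitting theorem \cite{CG}, the universal cover of $Y$
is $S\times\RE^3$ with $S$ a K3 surface. The image $\Gamma$ of $\pi_1(Y)$ in the
isometry group of $\RE^3$ is crystallographic with point group~$F$. Let
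$\Lambda$ be its lattice of translations. As $F$ preserves $\Lambda$ and fixes
no non-zero vector, it is $\DD_n$ with $n\in\{2,3,4,6\}$, or else it contains
the tetrahedral group.

Suppose the latter. Let $a_1,a_2,a_3$ be the involutions of the tetrahedral
group, let $g$ be an element of order~3 in it, and put $N=1+g+g^2$. Choose
$\gamma\in\Gamma$ with linear part~$g$. Then $\gamma^3$ is the translation by
some $v\in\Lambda$ with $gv=v$. The vector $w=(1+a_1-a_2-a_3)v\in\Lambda$ is
four times the component of $v$ along the axis of~$a_1$. So $Nw=4v$ and
$N(v-w)=-v$. Composing $\gamma$ with the translation by $v-w$ therefore gives
an element of order~3, which fixes some $x\in\RE^3$. The stabilizer of $x$ in
$\pi_1(Y)$ is a finite group acting freely on~$S$, and its order is divisible
by~3. This is impossible because $S$ has signature~$-16$.
\end{proof}

\section{Existence of torsion-free $\Spin(7)$-structures on resolutions}
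\label{exist}

\begin{thrm}\label{resolve}
Let $(Z,\Phi)$ be a compact or asymptotically cylindrical torsion-free
$\Spin(7)$-orbifold with singular set $L$ of type~$A_1$. Let $\zeta$ be a
closed, nowhere-vanishing, self-dual 2-form on~$L$. Then there is a resolution
$M\to Z$, replacing $L$ by an $S^2$-bundle over~$L$, and there are torsion-free
$\Spin(7)$-structures $\Phi^s$ on~$M$, for small $s>0$, with the following
properties.
\begin{enumerate}
\itemsep0em
\item[(a)] If $Z$ is asymptotically cylindrical, then so is $(M,\Phi^s)$, with
the same cross-section $(Y,\phi)$.
\item[(b)] As $s\to0$, $\Phi^s\to\Phi$ in $C^1$ on compact subsets of
$Z\setminus L$. Around the exceptional spheres over any convergent sequence of
points of~$L$, the metrics $s^{-2}g(\Phi^s)$ converge locally in $C^1$ to the
product of $\RE^4$ and an Eguchi--Hanson space.
\item[(c)] Automorphisms of $(Z,\Phi,\zeta)$ lift to automorphisms of
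$(M,\Phi^s)$.
\item[(d)] $\pi_1(M)=\pi_1(Z)$ and $b^k(M)=b^k(Z)+b^{k-2}(L)$.
\end{enumerate}
\end{thrm}

The proof occupies the rest of this section. Constants $C$ are independent
of~$s$.

Write $\zeta=fe$, with $f>0$ and $|e|^2=2$, and let $\nu$ be the normal bundle
of~$L$. The form $e$ reduces the structure group of $TL\oplus\nu$ to
$S(U(2)\times U(2))$. (The transition functions of $\nu$ are defined only up to
sign, which affects nothing below.) Let $J$ be the resulting complex structure
on~$\nu$. We use the unitary connection $\nabla-\frac12J\nabla J$ to split the
tangent bundle of the total space into horizontal and vertical parts. In this
way $e$, $\omega$ and $\Xi$ become forms on the total space. Let $r$ be the
fibre radius, $v$ the Euler vector field and $d^V$ the fibrewise exterior
derivative, and put $\theta=r^{-2}\,v\lrcorner\,\omega$. For a small fixed
$r_0$, the exponential map identifies $\{r<3r_0\}\subset\nu/\{\pm1\}$ with a
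neighbourhood of $L$ in~$Z$.

Blowing up the origin in each fibre of $\nu/\{\pm1\}$ gives the total space
$\tilde\nu$ of the line bundle $\mathcal O(-2)$ over $\PP(\nu)$. This defines
$M$. Part (d) follows from van Kampen's theorem and the Leray spectral
sequence. The latter degenerates because the Thom class of $\PP(\nu)$ is
non-zero on the exceptional spheres.

On $\tilde\nu$ the function $r^4$ is the squared norm of the line bundle,
$\theta$ is a multiple of a connection form, and $dz_1\we dz_2$ extends to a
holomorphic symplectic form on each fibre over~$L$. So $r^4$, $r^4\theta$,
$d\theta$, $v$, $\Xi$ and $\omega^2$ are smooth on~$\tilde\nu$. For $a>0$ the
form
$$
\omega_a=\tfrac12\,d^V\bigl(\sqrt{r^4+a^2}\;\theta\bigr)
$$
is the K\"ahler form of an Eguchi--Hanson space $X_a$ and satisfies
$\omega_a^2=\omega^2$. Take $a=s^2f$ and define
\begin{align*}
\hat\Phi_s&=\tfrac12(e+\omega_a)^2+\Re\Xi,\\
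\hat\Psi_s&=\vol_L+d\Bigl(\tfrac12\sqrt{r^4+a^2}\;\theta\we e
+\tfrac12\,v\lrcorner\Re\Xi+\tfrac18\,v\lrcorner\,\omega^2\Bigr).
\end{align*}
Then $\hat\Phi_s$ is admissible and $\hat\Psi_s$ is closed. Replacing $d$ by
$d^V$ in $\hat\Psi_s$ gives $\hat\Phi_s$. For $s>0$ the form $\hat\Psi_s$ is
smooth on~$\tilde\nu$. Indeed, $(\sqrt{r^4+a^2}-a)\theta$ is smooth, and since
$d\zeta=0$ we have
\begin{equation}\label{closed}
d(a\,\theta\we e)=s^2\,d\theta\we\zeta .
\end{equation}
For $s=0$ both forms are smooth on $\nu$ and agree with $\Phi$ along the zero
section.

For $p\in L$ and $s\le R\le r_0$, let $U_R(p)$ be the set of points with $r<R$
lying over the ball of radius $R$ about~$p$. Normal coordinates and radial
parallel transport identify it with
$B_R\times\{r<R\}\subset\RE^4\times X_{a(p)}$.

Put $\mu=(r^4+s^4)^{1/4}$, extended by a constant outside $\{r<3r_0\}$. We
write $\alpha=O(h)$ if $|\nabla^k\alpha|\le C_k\,h\,\mu^{-k}$ for all~$k$, in
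the metric $g(\hat\Phi_s)$. To check such an estimate at a point~$x$, dilate
the above chart by $\mu(x)^{-1}$. This replaces $s$ by $s/\mu(x)\le1$ and gives
a ball about $x$ of definite size and uniformly bounded geometry.

\begin{prop}\label{approx}
For small $s$ there are a closed 4-form $\Psi_s$ and an admissible 4-form
$\Phi_s$ on~$M$, both equal to $\Phi$ outside $\{r\le2r_0\}$, such that
$$
\psi_s:=\Psi_s-\Phi_s=O(s^4\mu^{-3}).
$$
Moreover $\Phi_s=\hat\Phi_s+O(\mu)$ on $\{r\le r_0\}$, and
$\Phi_s=\Phi+O(s^4r^{-4})$ on $\{r\ge2s\}$.
\end{prop}
\begin{proof}
The forms defining $\hat\Psi_s$ depend on the base point only through fixed
smooth data on~$L$. So in the dilated chart every horizontal derivative and
every connection term carries a factor $\mu(x)$. Using \eqref{closed} for the
singular term, we get
\begin{equation}\label{inner}
\hat\Psi_s-\hat\Phi_s=O(\mu).
\end{equation}
On $\{r\ge s\}$ put $\beta_s=\frac12(\sqrt{r^4+a^2}-r^2)\,\theta\we e$, which
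is $O(s^4r^{-3})$. There $\hat\Psi_s=\hat\Psi_0+d\beta_s$, and for the same
reason
\begin{equation}\label{outer}
\hat\Phi_s-\hat\Phi_0=d^V\beta_s=O(s^4r^{-4}),\qquad
d\beta_s-d^V\beta_s=O(s^4r^{-3}).
\end{equation}
The closed form $\Phi-\hat\Psi_0$ vanishes along the zero section. The radial
homotopy formula therefore gives $\Phi=\hat\Psi_0+d\gamma$ with
$\gamma=O(r^2)$. Fix a smooth function $\chi$ equal to 0 on $[0,1]$ and to 1 on
$[2,\infty)$, and set
$$
\Psi_s=
\begin{cases}
\hat\Psi_s+d\bigl(\chi(r/s)\,\gamma\bigr) &\text{where } r\le r_0,\\
\Phi+d\bigl((1-\chi(r/r_0))\,\beta_s\bigr) &\text{where } r\ge2s.
\end{cases}
$$
On the overlap both expressions equal $\Phi+d\beta_s$.

We claim that $\Psi_s$ is everywhere within $O(s^4\mu^{-3})$ of an admissible
form. Where $r\le2s$, we have $\Psi_s=\hat\Phi_s+O(s)$ by~\eqref{inner}. Where
$r\ge r_0$, we have $\Psi_s=\Phi+O(s^4)$. In between, write locally
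$\Phi=A^*\hat\Phi_0$ for an automorphism $A=1+O(r)$ of the tangent bundle. Then
$A^*\hat\Phi_s$ is admissible, and \eqref{outer} gives
$$
\Psi_s-A^*\hat\Phi_s=d\beta_s-A^*d^V\beta_s=O(s^4r^{-3}).
$$
This proves the claim, and $\Phi_s=\Theta(\Psi_s)$ has the stated properties.
\end{proof}

From now on norms on $M$ refer to $g_s=g(\Phi_s)$. By
Proposition~\ref{approx}, the $C^0$ distance on $U_R(p)$ between $g_s$ and the
product metric of $\RE^4\times X_{a(p)}$ is at most~$CR$. The next lemma
concerns the product metric.

\begin{lemma}\label{decay}
Let $\eta$ be a closed and co-closed form on
$U_R=B_R\times\{r<R\}\subset\RE^4\times X_{a(p)}$, where $R\ge s$. Then
$\|\eta\|_{L^2(U_{\delta R})}\le C\delta^2\|\eta\|_{L^2(U_R)}$ for
$0<\delta\le1$.
\end{lemma}
\begin{proof}
We may assume $\delta\le\frac12$. Let $y$ be the coordinate on $\RE^4$. On the
product, $(d+d^*)^2$ is the sum of the Laplacians of the factors. Hence
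$\|\nabla_y\xi\|_{L^2}\le\|(d+d^*)\xi\|_{L^2}$ for compactly supported~$\xi$.
Apply this to $\eta$ multiplied by a cut-off function of $|y|$ and~$r$. Since
$|dr|\le C$ where $r\ge s/2$, the cut-off may be chosen with gradient at most
$C/R$. The $y$-derivatives of $\eta$ are again closed and co-closed, so we can
iterate and obtain
$$
\|\nabla_y^k\eta\|_{L^2(U_{R/2})}\le CR^{-k}\|\eta\|_{L^2(U_R)},
\qquad k\le3 .
$$
Regard $\eta$ as a function of $y$ with values in the Hilbert space of $L^2$
sections over $\{r<R/2\}$. The Sobolev embedding $L^2_3\subset C^0$ in four
variables gives
$$
\sup_{|y|<R/2}\ \int_{r<R/2}|\eta(y,\cdot)|^2\le CR^{-4}\|\eta\|^2_{L^2(U_R)}.
$$
Now integrate over $|y|<\delta R$.
\end{proof}

For a small constant $R_0\le r_0$, chosen below, define
$$
\|\xi\|_{\cM}=\|\xi\|_{L^2(M)}
+\sup_{p\in L,\ s\le R\le R_0}R^{-3/2}\|\xi\|_{L^2(U_R(p))}.
$$
Let $\|\xi\|_{1,1/2}$ be the scale-invariant H\"older norm of a 4-form. It is
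the supremum over $x$ of the $C^{1,1/2}$ norm of $\mu(x)^{-4}\xi$ on a ball of
small fixed radius about $x$, in the metric $\mu(x)^{-2}g_s$. Put
$$
\|\xi\|_s=s^{-5/2}\|\xi\|_{\cM}+\|\xi\|_{1,1/2}.
$$

\begin{prop}\label{linear}
If $R_0$ is small enough, the operator $T$ of Lemma~\ref{T} for $(M,g_s)$
satisfies $\|T\xi\|_s\le C\|\xi\|_s$.
\end{prop}
\begin{proof}
Let $\eta=T\xi$, and fix $p\in L$ and $s\le R\le R_0$. On $U_R=U_R(p)$ split
$\eta=\eta^++\eta^-$ into self-dual and anti-self-dual parts for the product
metric. Then $|\eta^+|\le CR|\eta|$. Let $T_0$ be the operator of
Lemma~\ref{T} for the open manifold $U_R$ with the product metric. As
$\eta-\xi$ is closed, so is
$$
\eta^--T_0(\xi-\eta^+).
$$
This form is anti-self-dual for the product metric, so it is also co-closed.
Applying Lemma~\ref{decay} to it and using $\|T_0\|\le2$, we find
$$
\|\eta\|_{L^2(U_{\delta R})}\le
C_1(\delta^2+R)\|\eta\|_{L^2(U_R)}+C_1\|\xi\|_{L^2(U_R)},
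$$
with $C_1$ independent of $s,p,R,\delta$. Choose $\delta<1$, and then $R_0$, so
that $C_1(\delta^2+R_0)\le\frac12\delta^{3/2}$. The function
$m(R)=R^{-3/2}\|\eta\|_{L^2(U_R)}$ then satisfies
$$
m(\delta R)\le\tfrac12m(R)+C\|\xi\|_{\cM}\qquad(s\le R\le R_0).
$$
For $\delta R_0\le R\le R_0$ we have
$m(R)\le C\|\eta\|_{L^2(M)}\le C\|\xi\|_{L^2(M)}$. Iteration gives
$\|\eta\|_{\cM}\le C\|\xi\|_{\cM}$.

Next, $(d+d^*)\eta=d\xi\pm*d\xi$. Apply the interior Schauder estimate on the
rescaled ball $B$ about~$x$. It bounds the $C^{1,1/2}$ norm of $\eta$ on a
smaller ball by
$$
C\|\xi\|_{1,1/2}+C\mu(x)^{-4}\|\eta\|_{L^2(B)},
$$
where the last norm refers to~$g_s$. If $2\mu(x)\le R_0$, then $B$ lies in some
$U_{2\mu(x)}(p)$, and the last term is at most
$C\mu(x)^{-5/2}\|\eta\|_{\cM}\le Cs^{-5/2}\|\eta\|_{\cM}$. Otherwise it is at
most $C\|\eta\|_{L^2(M)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resolve}]
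The volume form of $X_a$ is the Euclidean one, so
$\int_{X_a}s^8\mu^{-6}\le Cs^6$. Proposition~\ref{approx} now gives
$$
\|\psi_s\|_{L^2(U_R(p))}\le CR^2s^3,\qquad
\|\psi_s\|_{L^2(M)}\le Cs^3,\qquad \|\psi_s\|_{1,1/2}\le Cs .
$$
Thus $\|\psi_s\|_s\le Cs^{1/2}$. For small anti-self-dual $\eta,\eta'$, the map
$Q$ of~\eqref{Q} associated with $\Phi_s$ satisfies
$$
\|Q(\eta)-Q(\eta')\|_s\le C(\|\eta\|_s+\|\eta'\|_s)\|\eta-\eta'\|_s .
$$
By Proposition~\ref{linear} and the contraction mapping principle, for small
$s$ the equation
$$
\eta=T\bigl(\psi_s-Q(\eta)\bigr)
$$
has a solution with $\|\eta\|_s\le Cs^{1/2}$. The form
$\eta+Q(\eta)-\psi_s$ is closed. Hence the admissible form
$$
\Phi^s=\Phi_s+\eta+Q(\eta)=\Psi_s+\bigl(\eta+Q(\eta)-\psi_s\bigr)
$$
is closed. The operator $d$ on anti-self-dual forms has injective symbol and
$\eta$ is small. So $d(\eta+Q(\eta))=d\psi_s$ is an overdetermined elliptic
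equation, and its $C^{1,1/2}$ solution $\eta$ is smooth.

Part (b) follows from $\|\eta\|_{1,1/2}\le Cs^{1/2}$ and
Proposition~\ref{approx}. Part (c) holds because $\Psi_s$, $\Theta$ and $T$ are
canonical and $\eta$ is the limit of the iteration starting at~$0$.

It remains to prove (a). On the end, $\xi=\Phi^s-\Phi=\eta+Q(\eta)$ is closed
and square-integrable. Since $\eta$ is small and anti-self-dual,
$-\xi\we\xi\ge\frac12|\xi|^2\vol$. Let $\xi_t$ be the restriction of $\xi$ to
$\{t\}\times Y$. Its cohomology class is independent of~$t$, and is zero because
$\xi\in L^2$. By Hodge theory on $Y$ we can write $\xi_t=db_t$ with
$\|b_t\|_{L^2}\le C\|\xi_t\|_{L^2}$. The integral $\int_Yb_t\we\xi_t$ does not
depend on the choice of primitive, so Stokes' theorem gives
$$
\int_{[t,t']\times Y}|\xi|^2\le
C\bigl(\|\xi_t\|_{L^2}^2+\|\xi_{t'}\|_{L^2}^2\bigr).
$$
Let $t'\to\infty$ along a sequence on which the last term tends to zero. Then
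$I(t)=\int_{[t,\infty)\times Y}|\xi|^2$ satisfies $I\le-CI'$, so it decays
exponentially. Interior estimates for the equation $d(\eta+Q(\eta))=0$ bound
every derivative of $\eta$ by its $L^2$ norm on a unit ball. So $\xi$ decays
exponentially with all derivatives.
\end{proof}

\section{Two classes of asymptotically cylindrical orbifolds}
\label{orbifolds}

The first class consists of quotients of cylinders.

\begin{prop}\label{anti}
Let $(Y,\phi)$ be a compact simply-connected $G_2$-manifold with an involution
$\sigma$ such that $\sigma^*\phi=-\phi$. Suppose that the fixed set $L$ of
$\sigma$ is a non-empty 4-manifold which, oriented by $*\phi$, carries a closed
nowhere-vanishing self-dual 2-form. Then $(Y,\phi)$ is the cross-section of a
simply-connected asymptotically cylindrical manifold $M$ with holonomy
$\Spin(7)$, and $b^k(M)=b^k(Y/\sigma)+b^{k-2}(L)$.
\end{prop}
\begin{proof}
The involution $(t,x)\mapsto(-t,\sigma x)$ of $\RE\times Y$ preserves
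$dt\we\phi+*\phi$. The quotient has a single end, with cross-section~$Y$, and
its singular set $L$ is of type~$A_1$. It retracts onto $Y/\sigma$, which is
simply-connected. Apply Theorems \ref{resolve} and~\ref{crit}.
\end{proof}

In general it is hard to tell whether a harmonic form on a fixed locus has
zeros. In the following situation the required form always exists.

\begin{prop}\label{twostep}
Let $(Z,\Phi,\zeta)$ be as in Theorem~\ref{resolve}, with $Z$ simply-connected
and asymptotically cylindrical with cross-section~$Y$. Let $\rho$ be an
involution of $(Z,\Phi,\zeta)$ which acts on the end by a free involution
of~$Y$. Suppose that the fixed set of $\rho$ is a non-empty real surface
$\Sigma\subset L$. Then $Y/\rho$ is the cross-section of a simply-connected
asymptotically cylindrical $\Spin(7)$-manifold.
\end{prop}
\begin{proof}
Let $(M,\Phi^s)$ be the resolution of~$Z$. By Theorem~\ref{resolve}(c), $\rho$
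lifts to it. We first find the fixed set of the lift.

At $p\in\Sigma$, in a uniformizing chart, $\rho$ is represented by an element
of $S(U(2)\times U(2))$. It acts on $T_pL$ with eigenvalues $1,-1$. So it acts
on $\nu_p$ by some $B\in U(2)$ with $\det B=-1$ and $B^2=\pm1$. If $B^2=1$,
then $B$ has a fixed vector and $\rho$ has fixed points outside~$L$. Hence
$B^2=-1$, and so $B=\pm i$. This acts trivially on $\PP(\nu_p)$ and by $-1$ on
the fibres of $\mathcal O(-2)$. The fixed set in $M$ is therefore the
4-manifold $L'=\PP(\nu)|_\Sigma$, and $M/\rho$ is a simply-connected orbifold
with singular set of type~$A_1$.

Consider one component of~$L'$. Its fibre class is non-zero in real homology
and has square zero, so the intersection form is indefinite. Thus there is a
closed self-dual 2-form $\xi_s\neq0$ for the metric $s^{-2}g(\Phi^s)$. We
normalize it by $\sup|\xi_s|=1$, and claim that it has no zeros when $s$ is
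small. Let $m_s$ be its integral over a fibre, which is the same for all
fibres.

Take any sequence $s\to0$ and any points $x_s$ in this component. By
Theorem~\ref{resolve}(b), after passing to a subsequence, the metrics around
$x_s$ converge locally in $C^1$ to a product $S^2\times\RE^2$. By elliptic
estimates we may also assume that $\xi_s$ converges locally uniformly to a
bounded closed self-dual form~$\xi$. Expand $\xi$ in eigenforms of the
Laplacian of~$S^2$. Each coefficient is a bounded function $h$ on $\RE^2$ with
$(\partial_1^2+\partial_2^2)h=\lambda h$. It vanishes if $\lambda>0$ and is
constant if $\lambda=0$. Therefore
$$
\xi=c\,(\vol_{S^2}+\vol_{\RE^2})
$$
for a constant $c$, and $c=0$ if and only if $m_s\to0$. Taking $x_s$ with
$|\xi_s(x_s)|=1$ shows that $m_s$ is bounded away from zero. Then no sequence
$x_s$ can consist of zeros of~$\xi_s$, which proves the claim.

Now fix a small $s$ and apply Theorem~\ref{resolve} to $M/\rho$.
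\end{proof}

Our second class of orbifolds is designed for Proposition~\ref{twostep}.

\begin{defi}\label{config}
An {\em admissible real fibration} is a complex 4-orbifold $W$, with a proper
holomorphic map $u:W\to\CX$, a holomorphic volume form $\Omega$ and an
antiholomorphic involution $\rho$, having the following properties.

(i) $W$ is simply-connected. Its singular set is a compact complex surface $L$
of transverse $A_1$ singularities, and $L$ has a nowhere-vanishing holomorphic
2-form~$\Omega_L$.

(ii) We have $u\circ\rho=\bar u$, $\rho^*\Omega=\overline\Omega$ and
$\rho^*\Omega_L=\overline\Omega_L$. The fixed set of $\rho$ is a non-empty real
surface in~$L$.

(iii) After the base change $u=\tau^{-n}$, the family extends to a smooth
family $\cD$ over a disc about $\tau=0$, with connected central fibre~$D$. The
deck group $\ZE_n$ and $\rho$ extend to $\cD$, generating an action of $\DD_n$,
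and $\Omega$ has a simple pole along~$D$. The compactification $\oW$ obtained
by attaching $\cD/\ZE_n$ is projective.

(iv) $\ZE_n$ fixes no non-zero class in $H^1(D,\RE)$.
\end{defi}

\begin{thrm}[Haskins--Hein--Nordstr\"om]\label{CY}
In this situation, every K\"ahler class of $\oW$ restricts to the class of an
asymptotically cylindrical Ricci-flat K\"ahler form $\omega_W$ on $W$ with
$3\,\Omega\we\overline\Omega=2\,\omega_W^4$. The cross-section is
$(S^1\times D)/\ZE_n$, where $S^1\times D$ has a product metric and $D$ has the
Ricci-flat metric in the induced class. The form $\omega_W$ is determined by its
class, its volume form and its asymptotic cylinder.
\end{thrm}

For smooth $W$ this is \cite[Theorems D and~E]{HHN}, together with the remark
following Theorem~D. We need it when $W$ has a compact orbifold locus. The
proof in \cite[\S4]{HHN} applies to this case unchanged, as was noted for
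isolated singular points in \cite[\S5]{Ko}. Indeed, the background metric is
obtained from a K\"ahler metric on $\oW$ by modifications near the divisor,
where nothing has changed. The solution of the Monge--Amp\`ere equation and the
uniqueness argument use the compact part of $W$ only through Stokes' theorem,
the maximum principle, the Sobolev, Poincar\'e and Rellich theorems, and local
elliptic estimates. These hold on orbifolds, by working in finitely many
uniformizing charts~\cite{Ba}.

\begin{thrm}\label{construct}
For every admissible real fibration there is a simply-connected asymptotically
cylindrical manifold with holonomy $\Spin(7)$ whose cross-section is
$(S^1\times D)/\DD_n$, with a product Ricci-flat metric on $S^1\times D$.
\end{thrm}
\begin{proof}
By averaging, choose a K\"ahler class on $\oW$ on which $\rho^*$ acts by~$-1$.
The uniqueness in Theorem~\ref{CY} gives $\rho^*\omega_W=-\omega_W$. So $\rho$
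preserves the torsion-free structure $\Phi=\frac12\omega_W^2+\Re\Omega$. It also
preserves $\zeta=\Re\Omega_L$. This form is closed and nowhere zero, and it is
self-dual for every Hermitian metric on~$L$. We identify the end with a
cylinder using a $\DD_n$-equivariant smooth trivialization of~$\cD$.

Each element of $\DD_n\setminus\ZE_n$ is an antiholomorphic involution
of~$\cD$. If it fixed a point of~$D$, its fixed set would be a totally real
4-manifold, which cannot lie in~$D$. Then $\rho$ would have fixed points in $W$
with $|u|$ arbitrarily large, contrary to~(ii). So $\rho$ acts freely on the
cross-section, and Proposition~\ref{twostep} applies.

By (iv), the $\ZE_n$-invariant part of $H^1(S^1\times D)$ comes from~$S^1$, and
$\rho$ reverses this circle. Hence the new cross-section has $b^1=0$, and the
holonomy is $\Spin(7)$ by Theorem~\ref{crit}.
\end{proof}

\section{Examples of the construction}
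\label{examples}

\subsection{A cross-section with holonomy $G_2$}

Let $S$ be the K3 surface $z^2=z_0^6+z_1^6+z_2^6$ in $\PP(1,1,1,3)$, with the
Ricci-flat metric in the hyperplane class. It has commuting isometric
involutions $\iota_1$, changing the sign of~$z$, and $\iota_2$, given by
complex conjugation. Their fixed sets are a curve $C_1$ of genus 10 and a
sphere~$C_2$. They act on a suitable hyper-K\"ahler triple
$\omega_1,\omega_2,\omega_3$ with signs $(+,-,-)$ and $(-,+,-)$.

Let $T^3=\RE^3/\ZE^3$, and give $S\times T^3$ the torsion-free $G_2$-structure
$\phi=dx_{123}-\sum dx_i\we\omega_i$. Define commuting involutions
$$
\alpha=(\iota_1;\,x_1,-x_2,-x_3),\quad
\beta=(\iota_2;\,-x_1,x_2,\tfrac12-x_3),\quad
\sigma=(\mathrm{id};\,\tfrac12-x_1,\tfrac12-x_2,-x_3).
$$
Then $\alpha$ and $\beta$ preserve $\phi$, while $\sigma^*\phi=-\phi$. The
orbifold $Y_0=(S\times T^3)/\langle\alpha,\beta\rangle$ is of the kind studied
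in \cite[\S7]{JK} and~\cite{Re}. Its singular set is the disjoint union of two
copies of $C_1\times S^1$, at $x_2=0,\frac12$, and two copies of
$C_2\times S^1$, at $x_1=0,\frac12$. The involution $\sigma$ exchanges the
copies in each pair. The group generated by $\alpha$, $\beta$ and $\ZE^3$ on
$S\times\RE^3$ is generated by elements with fixed points, so $Y_0$ is
simply-connected.

Each of $\sigma\alpha$, $\sigma\beta$, $\sigma\alpha\beta$ translates one of
the $x_i$ by $\frac12$, and so acts freely. Hence the fixed set of $\sigma$ on
$Y_0$ comes from the eight fixed points of $\sigma$ on~$T^3$. It consists of
two copies of $S$ in the smooth locus.

We need a resolution of $Y_0$ on which $\sigma$ still acts. Consider the compact
$\Spin(7)$-orbifold $S^1\times Y_0$. Let $O(2)$ act on it, with the rotations
acting on $S^1$ and with a reflection of $S^1$ coupled to~$\sigma$. The singular
components are Riemannian products $T^2\times C_i$. On one component of each
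pair take $\zeta$ to be the sum of the suitably oriented area forms, and
transport it to the other component by the reflection.

Theorem~\ref{resolve} gives an $O(2)$-invariant torsion-free $\Phi^s$ on
$S^1\times Y$, where $Y$ is a simply-connected resolution of~$Y_0$. The
generator $v$ of the rotations is a Killing field, so it is parallel by
Bochner's theorem. Therefore $|v|^{-1}v\lrcorner\,\Phi^s$ descends to a
torsion-free $G_2$-structure $\phi^s$ on~$Y$, with $\sigma^*\phi^s=-\phi^s$. Its
holonomy is $G_2$ because $Y$ is simply-connected \cite[Prop.~10.2.2]{Jo}.

The fixed set $L$ of $\sigma$ on $Y$ is still two copies of~$S$. By
Theorem~\ref{resolve}(b), its metric converges in $C^1$ to the hyper-K\"ahler
metric as $s\to0$. So the harmonic representative of $[\omega_1]$ converges
uniformly to~$\omega_1$. For small $s$ its self-dual part is closed and nowhere
zero. By Proposition~\ref{anti}, $(Y,\phi^s)$ is the cross-section of a
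simply-connected asymptotically cylindrical manifold $M$ with holonomy
$\Spin(7)$.

The Betti numbers are easily found. No non-zero class in $H^2(S)$ is fixed by
both $\iota_1$ and~$\iota_2$. So $b^2(Y_0)=0$ and $b^3(Y_0)=23$, and $\sigma$
acts on $H^3(Y_0)$ by~$-1$. The singular set of $Y_0$ has $b^0=4$ and $b^1=44$,
which gives
$$
b^2(Y)=4,\qquad b^3(Y)=67.
$$
As $\sigma$ exchanges the singular components in pairs and reverses the
orientation of~$Y$, the Betti numbers $b^2,b^3,b^4$ of $Y/\sigma$ are
$2,22,45$. Hence
$$
b^2(M)=4,\qquad b^3(M)=22,\qquad b^4(M)=89.
$$

\subsection{Cross-sections with holonomy $H_2$, $H_3$, $H_4$ and $H_6$}
\label{K3}

We take $W$ to be the fibre product of a family of K3 surfaces and a family of
curves of genus one, defined by the following data.
$$
\begin{array}{c|c|c|c|c|c}
n & h & (a_1,a_2,a_3) & (b,c) & (k,l) & q\\ \hline
2 & z_1^4+z_2^4+z_3^4 & (1,1,1) & (0,0) & (1,2) & 2x^4+1\\
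3 & z_1^2+z_2^6+z_3^6 & (3,1,1) & (0,1) & (2,4) & 2x^4+x\\
4 & z_1^2+z_2^4+z_3^8 & (4,2,1) & (1,0) & (1,4) & x^4+1\\
6 & z_1^2+z_2^4+z_3^6 & (6,3,2) & (1,1) & (2,7) & x^4+x
\end{array}
$$
In every row $a_1+a_2+a_3=2n-1$ and $l-k=n-1$.

\medskip\noindent{\em The K3 family.}
Consider the hypersurface
\begin{equation}\label{Sn}
h(z_1,z_2,z_3)+(u^2-1)z_0^{2n}=0
\quad\text{in}\quad\PP(1,a_1,a_2,a_3)\times\CX .
\end{equation}
For $u\ne\pm1$ the fibre is a quasismooth well-formed K3 surface of degree
$2n$; see \cite[\S13]{IF}. The affine part $\{h+u^2=1\}$ of the total space is
smooth. For $n=2,3$ there are no singular points at all. For $n=4,6$ the total
space is, near $z_0=0$, locally a product of the $u$-line and a surface with
singularities of type $A_1$ or~$A_2$. Blowing up the singular curves resolves
these crepantly.

We obtain a smooth 3-fold $\cS\to\CX$ whose only critical values are $u=\pm1$.
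Let $\Omega_S=dz_1\we dz_2\we dz_3/dh$ be the residue form on the fibres, in
the chart $z_0=1$. By adjunction, $du\we\Omega_S$ is a holomorphic volume form
on~$\cS$. A real point of a weighted projective space has real homogeneous
coordinates. So the real locus of $\cS$ is $\{h+u^2=1\}\subset\RE^4$. It lies
over $|u|\le1$ and meets the fibre $S_0$ over $u=0$ in a 2-sphere.

\medskip\noindent{\em The genus one family.}
Let $\cE_n\subset\PP(1,1,2)\times\CX$ be the closure of the affine surface
\begin{equation}\label{En}
y^2+(bu+2)x^4+x^2+(cx+1)u^2=0 .
\end{equation}
We claim that its only singular point is an $A_1$ point at the origin~$o$. For
fixed $x$, \eqref{En} is a conic in $(y,u)$. Where $cx+1\neq0$, completing the
square in $u$ gives
$$
y^2+(cx+1)\tilde u^2=\frac{x^2p(x)}{4(cx+1)},\qquad
p=b^2x^6-4(cx+1)(2x^2+1).
$$
The roots of $p$ are simple and non-zero. This is clear for $b=0$. For $n=4$ we
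have $p=x^6-8x^2-4$, a cubic in $x^2$ with non-zero discriminant. For $n=6$ we
have $p'\equiv2(x+1)$ modulo~3 and $p(-1)=1$. Over $cx+1=0$ and over $x=\infty$
the conics are $y^2+bu+3=0$ and $y^2+bu+2=0$, which are smooth. The claim
follows.

By adjunction, $du\we dx/y$ is a holomorphic volume form on the orbifold
$\cE_n$. The projection of the affine part of $\cE_n\setminus\{o\}$ to the
$x$-line has reduced fibres and general fibre~$\CX^*$. Over a root of $p$ with
$cx+1\ne0$ the fibre is a pair of crossing lines, and the generator of
$\pi_1(\CX^*)$ is the vanishing cycle. By~\eqref{nori}, $\cE_n\setminus\{o\}$ is
simply-connected.

For real $u$ with $0<|u|\le1$, we have $bu+2>0$, and $x^2+cu^2x+u^2$ is positive
for real~$x$. For $u=0$ the equation is $y^2+2x^4+x^2=0$. So the only real point
of $\cE_n$ over $|u|\le1$ is~$o$.

The fibres over $u=\pm1$ are smooth. Otherwise the positive quartic
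$(2\pm b)x^4+x^2+cx+1$ would have a multiple root, and so would be the square of
a real quadratic. Having no cubic term, it would have no linear term. We would
then get $4(2\pm b)=1$, which is false.

\medskip\noindent{\em The fibre product.}
Put $W=\cS\times_\CX\cE_n$ and $\Omega=du\we\Omega_S\we dx/y$, and let $\rho$ be
complex conjugation. The two families have no common critical value. So $\Omega$
is a holomorphic volume form, and the singular set of $W$ is the K3 surface
$L=S_0\times\{o\}$, with transverse $A_1$ singularities. We take
$\Omega_L=\Omega_S|_{S_0}$. Applying \eqref{nori} to
$W\setminus L\to\cE_n\setminus\{o\}$ shows that $W\setminus L$, and hence $W$,
is simply-connected. By our description of the real loci, the fixed set of
$\rho$ is a 2-sphere in~$L$. This verifies (i) and (ii) of
Definition~\ref{config}.

At infinity substitute
$$
u=\tau^{-n},\qquad z_0'=\tau^{-1}z_0,\qquad x'=\tau^kx,\qquad y'=\tau^ly .
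$$
Equation \eqref{Sn} becomes $h+(1-\tau^{2n})z_0'^{\,2n}=0$. Equation
\eqref{En}, multiplied by $\tau^{2l}$, becomes $y'^2+q(x')+O(\tau)=0$. After the
same blow-up as before we get a smooth family $\cD$ with central fibre
$D=S_\infty\times E_\infty$, the product of a K3 surface and an elliptic curve.
The actions of $\ZE_n$ and $\rho$ extend to it. A power of the polarization of
the ambient spaces descends to $\cD/\ZE_n$, so $\oW$ is projective.

If $\Omega_S'$ is the residue form in the new coordinates, then
$\Omega_S=\tau\,\Omega_S'$ and $dx/y=\tau^{n-1}dx'/y'$. Hence
$$
\Omega=-n\,\frac{d\tau}{\tau}\we\Omega_S'\we\frac{dx'}{y'} ,
$$
which gives (iii). The deck transformation $\tau\mapsto e^{2\pi i/n}\tau$
multiplies $dx'/y'$ by $e^{2\pi i/n}$, which gives~(iv).

Theorem~\ref{construct} now yields a manifold with holonomy $\Spin(7)$ and
cross-section
$$
(S_\infty\times E_\infty\times S^1)/\DD_n .
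$$
The restricted holonomy of the cross-section is $SU(2)$. On the tangent space
of $E_\infty\times S^1$, the group $\ZE_n$ acts by rotations of order $n$ about
the circle direction, and $\rho$ acts by a half-turn reversing that direction.
So the holonomy at infinity is~$H_n$.

\subsection{A flat cross-section}

Let $\cE^\pm\subset\PP(1,1,2)\times\CX$ be the smooth surfaces
$y_\pm^2=x_\pm^4+u\pm1$. The only singular fibre of $\cE^\pm$ lies over
$u=\mp1$. It consists of two spheres meeting at one point. Put
$$
W=\cE^+\times_\CX\cE^-\times_\CX\cE_2,\qquad
\Omega=du\we\frac{dx_+}{y_+}\we\frac{dx_-}{y_-}\we\frac{dx}{y},
$$
with $\cE_2$ as in \S\ref{K3}, and let $\rho$ be complex conjugation. No two of
the three families have a common critical value. So the singular set $L$ is the
product of the fibres of $\cE^+$ and $\cE^-$ over $u=0$, placed at the point
$o\in\cE_2$. We take $\Omega_L=dx_+\we dx_-/(y_+y_-)$. The only real point of
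$\cE_2$ is~$o$, so the fixed set of $\rho$ is the real locus of~$L$, a non-empty
surface.

Over a small disc about $u=\mp1$, the surface $\cE^\pm$ is simply-connected and
the other two families are topologically trivial. So the fundamental group of a
general fibre of $W\setminus L\to\cE_2\setminus\{o\}$ maps trivially to
$\pi_1(W\setminus L)$. By~\eqref{nori}, $W$ is simply-connected.

At infinity take $u=\tau^{-4}$ and
$$
(x_\pm',y_\pm')=(\tau x_\pm,\tau^2y_\pm),\qquad (x',y')=(\tau^2x,\tau^4y).
$$
The central fibre $D$ is a product of three elliptic curves. The three 1-forms
in $\Omega$ acquire the factors $\tau,\tau,\tau^2$, so $\Omega$ has a simple
pole along~$D$. A generator of $\ZE_4$ acts on $H^{1,0}(D)$ with eigenvalues
$i,i,-1$. Thus $W$ is an admissible real fibration.

Theorem~\ref{construct} gives a simply-connected manifold with holonomy
$\Spin(7)$ whose cross-section is the flat manifold $T^7/\DD_4$, with holonomy
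group~$\DD_4$. This completes the proof of Theorem~\ref{main}.

\end{document}
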